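\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\tfrac12}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Infinitely Many Vortex Rings in Moving Solitons of a Cylindrical Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every axisymmetric solitary wave moving along a cylindrical harmonic trap, at any repulsive coupling and any nonzero speed $v$ below the Landau velocity, contains infinitely many vortex rings. The rings form two streets that recede into the dilute tail of the condensate. Below a threshold speed, which approaches the speed of sound at weak coupling, their asymptotic arrangement is independent of the interaction: the axial spacing is $2\pi\hbar/mv$ and successive radii are in the ratio $\exp(2\pi\hbar\omega_\bot/mv^2)$.
\end{abstract}

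\maketitle

The dark soliton of the one-dimensional (1D) Gross-Pitaevskii equation \cite{tsuzuki} is the classical counterpart \cite{kulish,ishikawa} of the holelike excitation that Lieb found in the 1D Bose gas \cite{lieb}. Its density has a zero only when it is at rest. A moving soliton is gray, and its phase is regular everywhere. The solitons imprinted on atomic condensates \cite{burger,denschlag} live in three-dimensional (3D) traps, however, and can turn into vortex rings \cite{anderson}. One is thus led to ask when a steadily moving wave in a trap carries vorticity.

Komineas and Papanicolaou \cite{kp1} studied this question numerically in an infinitely long harmonic trap. At the dimensionless coupling $\gamma=10$ they obtained axisymmetric waves with a dispersion of the Lieb type, which are rarefaction pulses near the speed of sound $c$ and display a vortex ring at lower speeds. Later calculations \cite{kp2,kb} found quasi-1D solitons at $\gamma=1$, faint rings at $\gamma=3$ and double rings at $\gamma=20$. The catalogue has also been extended to waves without axial symmetry \cite{kp3,mb}. In all of this work a wave carries a few vortices or none. The rigorous results known to us concern flat channels \cite{lgs,gp}, where the 1D gray soliton remains an exact solution without vortices.

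Here we show that the hybrid of soliton and vortex ring proposed in Ref.~\cite{kp1} requires neither strong coupling nor low speed, and that the number of rings is infinite. The additional rings are ``ghost'' vortices in the sense of Ref.~\cite{tsubota}, because they lie where the density is very small. Infinitely many vortices are known to occur in rapidly rotating condensates \cite{abn}, but the present mechanism involves only uniform translation.

We use the model and units of Ref.~\cite{kp1}. Time is measured in $1/\omega_\bot$, length in $(\hbar/m\omega_\bot)^{1/2}$, and $g=4\pi\gamma>0$. With $\xi=z-vt$ and $\partial=\partial/\partial\xi$, an axisymmetric traveling wave $\Psi(\rho,\xi)$ satisfies
\begin{equation}\label{gp}
\begin{gathered}
(H-\half\partial^2+iv\partial+g|\Psi|^2)\Psi=0,\\
H=-\half\Delta_\bot+\half\rho^2-\mu .
\end{gathered}
\end{equation}
The ground state $\Psi_0(\rho)>0$ has unit norm in the transverse plane, which fixes $\mu>1$. By a \emph{solitary wave} we mean a bounded solution, not independent of $\xi$, such that $|\Psi|\to\Psi_0$ and $\partial\Psi\to0$ as $\xi\to\pm\infty$. We take such a solution as given and do not prove its existence, for which we refer to the calculations cited above.

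The linear modes are governed by the radial operators $L_-=H+g\Psi_0^2$ and $L_+=H+3g\Psi_0^2$. The lowest eigenvalue of $L_-$ is zero, and we denote by $P$ the projector on its eigenfunction $\Psi_0$. The lowest eigenvalue $\epsilon$ of $L_+$ is positive. Set $K_\pm=L_\pm+k^2/2$. The squared Bogoliubov frequency $\omega(k)^2$ is the lowest eigenvalue of $K_-K_+$, so the Landau velocity $v_L=\inf\omega(k)/|k|$ \cite{fs} satisfies
\begin{equation}\label{landau}
v_L^2k^2K_-^{-1}\le K_+\qquad(k\ne0\ \hbox{real}).
\end{equation}
We also introduce $v_*=(\epsilon/2)^{1/2}\le v_L$. The speed of sound is given by $c^{-2}=2\langle\Psi_0,L_+^{-1}\Psi_0\rangle$. As $g\to0$ the lowest eigenvalue dominates this expression, and hence $v_*/c\to1$.

A \emph{vortex ring} is a point of the half-plane $(\rho,\xi)$ around which the gradient of the phase has nonzero circulation. For an isolated zero of $\Psi$ this is the usual notion, and it also makes sense if nodal curves are present. Indeed, $\Psi$ is real analytic \cite{morrey}. After the common factor of $\re\Psi$ and $\im\Psi$ is divided out locally, only isolated zeros remain. The phase gradient therefore extends smoothly to the complement of a discrete set, and its circulation around each point of that set is a multiple of $2\pi$.

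Our results are the following.

\medskip\noindent
(A) \emph{Let $g>0$ and $0<|v|<v_L$. Every solitary wave contains infinitely many vortex rings. More precisely, there are numbers $\zeta_\pm\ge|v|$ and $B>1$ such that, for all large $R$ and for each sign, the shell $R\le\rho\le BR$ contains a ring with}
\begin{equation}\label{street}
\xi=\pm\zeta_\pm\ln\rho+O(\ln\ln\rho).
\end{equation}
\emph{The same holds at $|v|\ge v_L$ for any wave that tends exponentially to $e^{i\phi_\pm}\Psi_0$, with constant $\phi_\pm$, as $\xi\to\pm\infty$.}

\medskip\noindent
(B) \emph{If $0<|v|<v_*$, then $\zeta_\pm=|v|$, and each of the two streets (\ref{street}) contains a sequence of singly quantized rings $(\rho_j,\xi_j)$ with}
\begin{equation}\label{law}
|\xi_{j+1}-\xi_j|\to\frac{2\pi}{|v|},\qquad
\frac{\rho_{j+1}}{\rho_j}\to e^{2\pi/v^2}.
\end{equation}
\medskip

Complex conjugation reverses $v$, while $\Psi(\rho,\xi)\to\Psi^*(\rho,-\xi)$ preserves $v$ and exchanges the two ends. It is thus enough to take $v>0$ and to study the street at $\xi>0$.

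Before giving the proof we describe the mechanism informally. Put $u=\Psi/\Psi_0$ and $\tau=\ln\rho$. Far from the axis, Eq.~(\ref{gp}) reduces to $\partial_\tau u\approx\half\partial^2u-iv\partial u$. This is a heat equation in which the wave number $k$ grows at the rate
\begin{equation}
\lambda(k)=vk-k^2/2 .
\end{equation}
The fastest mode is $k=v$, so one expects
\[
u\approx1+C\tau^{-1/2}\exp\Big(\frac{v^2\tau}{2}-\frac{\xi^2}{2\tau}+iv\xi\Big).
\]
The two terms have equal size near $\xi=v\tau$ and cancel there once in every period of $e^{iv\xi}$. A proof must show that the growing modes are really excited. It must also allow for oscillations in the axial tail of the wave, which can dominate the Gaussian.

The first step is to establish exponential localization. Since $e^{-iv\xi}\Psi$ obeys an equation with real coefficients, Kato's inequality \cite{kato} gives $(H-\half\partial^2-\half v^2)|\Psi|\le0$. Comparison with $e^{-2\rho^2/5}$ at large $\rho$, followed by interior elliptic estimates, shows that $\Psi$ and each of its derivatives are $O(e^{-\rho^2/3})$ uniformly in $\xi$. By compactness, $\Psi$ approaches the set of functions $e^{i\phi}\Psi_0$ as $\xi\to\infty$, together with its derivatives. For large $\xi$ we may therefore write
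\[
\Psi=e^{i\theta(\xi)}(\Psi_0+a+ib),\qquad Pb=0,
\]
where $y=(a,b)$, $\partial\theta$ and their derivatives tend to zero.

Let $r$ stand for any term of size $o(1)(\|y\|+\|\partial y\|)$ in the transverse $L^2$ norm. The integral of $\im(\Psi^*\partial\Psi)-v|\Psi|^2$ over a cross section is independent of $\xi$ and equals $-v$. This gives $\partial\theta=2v\langle\Psi_0,a\rangle+r$. After removal of the factor $e^{i\theta}$, the real part of Eq.~(\ref{gp}) and its imaginary part projected with $1-P$ become
\begin{equation}\label{sys}
\begin{aligned}
(L_+-2v^2P-\half\partial^2)a-v\,\partial b&=r,\\
(L_--\half\partial^2)b+v(1-P)\partial a&=r .
\end{aligned}
\end{equation}

Consider the quadratic form of the left side at a real wave number $k\neq0$, and let $\beta=v/v_L<1$. Its mixed term is at most
\[
\beta\langle b,K_-b\rangle+\beta^{-1}v^2k^2\langle a,(1-P)K_-^{-1}a\rangle
\]
in modulus. Since $2P=k^2PK_-^{-1}$, Eq.~(\ref{landau}) bounds the whole form from below by $(1-\beta)(\langle a,K_+a\rangle+\langle b,K_-b\rangle)$. As $L_-$ has a gap on the range of $1-P$, the form controls $\int(\|y\|^2+\|\partial y\|^2)d\xi$.

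Now multiply Eq.~(\ref{sys}) by $\chi^2y$ and integrate, where $\chi$ equals $\exp[\delta\min(\xi,2N-\xi)]$ times a fixed cutoff to large $\xi$. The form evaluated at $\chi y$ is found to be
\[
\int\big[\chi^2\langle y,r\rangle+\half(\partial\chi)^2\|y\|^2\big]d\xi .
\]
For small $\delta$ both terms can be absorbed, apart from a constant that comes from the cutoff and is independent of $N$. Letting $N\to\infty$, we see that $e^{\delta\xi}y$, $e^{\delta\xi}\partial y$ and $e^{\delta\xi}\partial\theta$ are square integrable at $+\infty$. Hence $\theta$ converges exponentially. Interpolation with the Gaussian bounds gives, with a smaller $\delta>0$ and for every $d\ge0$,
\begin{equation}\label{decay}
|\partial^d(\Psi-e^{i\phi_\pm}\Psi_0)|\le C_d\,e^{-\delta|\xi|-\rho^2/4}\quad(\pm\xi>0).
\end{equation}
The same interpolation applies under the alternative hypothesis in (A). From now on we use Eq.~(\ref{decay}) in place of the condition $v<v_L$, and we choose $\phi_+=0$.

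The second step is to continue the Fourier transform of $U=\Psi-\Psi_0$ analytically, by the method of Agmon and Nirenberg \cite{an}. Let $X$ be the Banach algebra of continuous radial functions with norm $\sup e^{\rho^2/4}|f|$. The transform $\hat U(k)=\int Ue^{-ik\xi}d\xi$ converges in $X$ for $0<\im k<\delta$. The transforms of $\re U$ and $\im U$ satisfy a system with matrix
\[
M(k)=\begin{pmatrix}K_+&-ivk\\ ivk&K_-\end{pmatrix},
\]
whose right side is the transform of terms quadratic and cubic in $U$ and $U^*$.

Comparison with $(1+\rho^2)^{-1}e^{-\rho^2/4}$ and local regularity show that $H$ has compact resolvent on $X$. Comparison with $e^{-\rho^2/4}$ shows that $K_\pm^{-1}=O(k^{-2})$ as $|\re k|\to\infty$ in a horizontal strip. By the analytic Fredholm theorem \cite{steinberg}, $M^{-1}$ is meromorphic, has finitely many poles in each strip, and is bounded at the ends of the strip. Its poles are symmetric under $k\to-k^*$. Let $\Sigma$ be the set of all finite sums of its poles with $\im k>0$.

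Call an $X$-valued function of $\xi$ of class $E_N$ if all its derivatives are bounded and if, for $\xi\to+\infty$, it is a finite sum of terms $\xi^le^{ik\xi}f(\rho)$, with $k\in\Sigma$ and $f\in X$, plus a remainder that is $O(e^{-N\xi})$ with all derivatives. The transform of such a function is meromorphic in $0<\im k<N$, has its poles in $\Sigma$, and decreases rapidly in $\re k$. Conversely, for a function with bounded derivatives, these properties and a shift of contour imply the class $E_{N'}$ for every $N'<N$.

By Eq.~(\ref{decay}), $U\in E_\delta$. If $U\in E_N$ with $N\ge\delta$, the nonlinear terms belong to $E_{N+\delta}$, and applying $M^{-1}$ gives $U\in E_{N+\delta/2}$. Thus $U\in E_N$ for all $N$, and $\hat U$ is meromorphic in the upper half-plane with poles in $\Sigma$.

The poles are further restricted when $v<v_*$. A null vector $(a,b)$ of $M(k)$ satisfies $a=v^2k^2K_+^{-1}K_-^{-1}a$. If $k\ne0$ and $\re k^2\ge0$, the spectral theorem gives $\|k^2K_-^{-1}\|\le2$ and $\|K_+^{-1}\|\le1/\epsilon$ in $L^2$. Hence $\|a\|\le(v/v_*)^2\|a\|$, and $a=b=0$. Since a convex cone is closed under addition,
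\begin{equation}\label{cone}
|\re k|<\im k\quad\hbox{for all }k\in\Sigma\quad\hbox{if }v<v_* .
\end{equation}

The third step is to find the behavior of $\hat U$ at large $\rho$. We have
\begin{equation}\label{ode}
[H-\lambda(k)]\hat U=\hat S,\qquad S=-g(|\Psi|^2\Psi-\Psi_0^3).
\end{equation}
The source is a cubic form in $\Psi_0$, $U$ and $U^*$. By the preceding step, $\hat S$ is meromorphic with poles in $\Sigma$ and is $O(e^{-3\rho^2/4})$, locally uniformly away from them. The decaying solution of $(H-\lambda)W=0$ is $e^{-\rho^2/2}$ times the Tricomi function with parameters $(1-\mu-\lambda)/2$ and $1$ and argument $\rho^2$. It is entire in $\lambda$ and satisfies \cite{dlmf}
\[
W_\lambda(\rho)=\rho^{\mu+\lambda-1}e^{-\rho^2/2}[1+O(\rho^{-2})],
\]
locally uniformly in $\lambda$. For any decaying solution of $(H-\lambda)y=f$, integration of the Wronskian gives
\begin{equation}\label{wr}
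\frac{d}{d\rho}\frac{y}{W_\lambda}=\frac{2}{\rho W_\lambda^2}\int_\rho^\infty\rho'W_\lambda f\,d\rho' .
\end{equation}

Applied to $y=\Psi_0$, this shows that $\Psi_0/W_0$ has a limit $C_0$. The limit is positive, since otherwise Eq.~(\ref{wr}) would bound the supremum of $\Psi_0/W_0$ beyond a large radius by half of itself. Applied to Eq.~(\ref{ode}), it yields
\begin{equation}\label{far}
\begin{gathered}
\hat U/\Psi_0=A(k)\,Y_{\lambda(k)}(\rho)+O(e^{-\rho^2/5}),\\
Y_\lambda=C_0W_\lambda/\Psi_0=\rho^\lambda[1+O(\rho^{-2})],
\end{gathered}
\end{equation}
locally uniformly away from $\Sigma$. The amplitude $A(k)$ is meromorphic for $\im k>0$, with poles in $\Sigma$.

The fourth step is to show that $A$ does not vanish identically. Suppose that it does. The function $w=\partial\Psi$ decays exponentially at both ends and satisfies $(H-\lambda)\hat w=\hat f$ with $f=-g(2|\Psi|^2w+\Psi^2w^*)$. The limit of $\hat w/W_\lambda$ as $\rho\to\infty$ is analytic for $|\im k|<\delta$ and equals $ikC_0A$ for $\im k>0$. It therefore vanishes for real $k$.

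For real $k$ we have $\lambda\le v^2/2$. Take $R^2>2\mu+v^2$. Every $W_\lambda$ is then positive and decreasing on $\rho\ge R$. Fix $\Lambda<0$. By Eq.~(\ref{wr}), the derivative of $W_\lambda/W_\Lambda$ has the sign of $\lambda-\Lambda$. We now integrate Eq.~(\ref{wr}) for $\hat w$ outward from $R$ when $\lambda(k)\le\Lambda$, and inward from infinity when $\lambda(k)>\Lambda$. In both cases the monotonicity lets us replace $W_\lambda$ by $W_\Lambda$ in the resulting bound. With norms now taken in $L^2(dk)$, we obtain for $\rho\ge R$
\begin{multline}\label{split}
\frac{\|\hat w(\rho)\|}{W_\Lambda(\rho)}\le\frac{\|\Pi_\Lambda\hat w(R)\|}{W_\Lambda(R)}\\
+\int_R^\infty\frac{2\,d\rho'}{\rho'W_\Lambda(\rho')}\int_{\rho'}^\infty\rho''\|\hat f(\rho'')\|\,d\rho'',
\end{multline}
where $\Pi_\Lambda$ restricts $k$ to the set $\lambda(k)\le\Lambda$.

Since $\|\hat f\|=O(e^{-3\rho^2/4})$, the left side has a finite supremum $\mathcal M$. Plancherel's theorem also gives $\|\hat f\|\le Ce^{-\rho^2/2}\|\hat w\|$. Because $W_\Lambda$ decreases, the double integral is at most $\mathcal M/2$ once $R$ exceeds a value that is independent of $\Lambda$. Consequently $\|\hat w(R)\|\le2\|\Pi_\Lambda\hat w(R)\|$, and the right side tends to zero as $\Lambda\to-\infty$. Thus $\partial\Psi$ vanishes at all large radii, and by analyticity everywhere. This contradicts the definition of a solitary wave.

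The fifth step is to invert the transform for $\xi\ge0$. We start on a line $\im k=\eta$ with $0<\eta<\min(\delta,v)$. Choose $k_0$ so large that, for $|\re k|\ge k_0$ and $0<\im k\le v$, there are no points of $\Sigma$, $\re\lambda\le-2$, and $(H-\re\lambda)p\ge p$ for $p=(1+\rho^2)^{-1}e^{-\rho^2/2}$. Kato's inequality and the maximum principle then bound $|\hat U|$ on this part of the line by $p(\rho)$ times a rapidly decreasing function of $k$. Together with Eq.~(\ref{far}) this gives
\begin{equation}\label{inv}
u-1=\int_{-k_0+i\eta}^{k_0+i\eta}A(k)Y_{\lambda(k)}e^{ik\xi}\,\frac{dk}{2\pi}+O(\rho^{-2}).
\end{equation}
This formula may be differentiated any number of times in $\xi$. In particular, each $\partial^du$ grows at most as a power of $\rho$, uniformly in $\xi\ge0$.

We evaluate Eq.~(\ref{inv}) at $\xi=\zeta\tau+s$, with $|s|\le\ln^2\tau$ and $\tau\to\infty$. Writing $k=v+q+i\kappa$, we have
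\[
e^{ik\xi}\rho^{\lambda}=e^{iks+(\Gamma+i\Omega)\tau},
\]
where
\begin{equation}\label{rates}
\Gamma=\half(v^2+\kappa^2-q^2)-\kappa\zeta,\quad \Omega=v\zeta+q(\zeta-\kappa).
\end{equation}
We define $\zeta$ as the smallest number not less than $v$ for which $\Gamma\le0$ at each of the finitely many poles of $A$ with $\im k<v$.

Raise the contour to $\im k=v-\tau^{-1/2}$. The vertical sides contribute $O(\rho^{-2})$. On the new contour $\Gamma\le1/2\tau$ and $A$ is bounded by a power of $\tau$. There, and on small circles around the crossed poles, we may thus replace $Y_\lambda$ by $\rho^\lambda$ with an error $o(1)$. Poles with $\Gamma<0$ contribute $o(1)$ as well. A pole $k_j$ of order $m_j+1$ with $\Gamma=0$ contributes
\[
C_j\tau^{m_j}e^{ik_js+i\Omega_j\tau}[1+o(1)],\qquad C_j\neq0,
\]
because $i\zeta+\lambda'(k_j)=-q_j+i(\zeta-\kappa_j)$ is not zero.

If $\zeta>v$, the integral along the new contour is exponentially small. If $\zeta=v$, it is governed by the saddle point $k_s=v+iv$, at which $\Gamma=0$ and $\Omega=v^2$. By the fourth step, $A$ has a finite order $n\in\mathbb Z$ there:
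\[
A=\alpha(k-k_s)^n[1+\alpha'(k-k_s)+\cdots],\qquad\alpha\ne0 .
\]
The substitution $k=k_s+x\tau^{-1/2}$ turns the integral into
\[
\frac{\alpha\,e^{ik_ss+iv^2\tau}}{2\pi\tau^{(n+1)/2}}
\Big[J_n+\frac{is+\alpha'}{\sqrt\tau}J_{n+1}+O\Big(\frac{1+s^2}{\tau}\Big)\Big],
\]
where $J_n=\int_{\im x=-1}x^ne^{-x^2/2}dx$. From $J_{n+2}=(n+1)J_n$, $J_0=\sqrt{2\pi}$ and $J_{-1}=i\pi$, we see that $J_n$ vanishes only for positive odd $n$. In that case the integral is $o(1)$ for $s\ge-\sqrt{\ln\tau}$, while for smaller $s$ its leading part is the term proportional to $s$.

All cases are summarized by the formula
\begin{equation}\label{front}
\begin{gathered}
\partial^d(u-1)=\sum_j(ik_j)^d\,T_j\,[1+o(1)]+o(1),\\
T_j=C_j\tau^{m_j}s^{l_j}e^{ik_js+i\Omega_j\tau},\qquad C_j\ne0,
\end{gathered}
\end{equation}
valid for each $d\ge0$. The sum runs over the poles with $\kappa_j<v$ and $\Gamma=0$, together with the saddle if $\zeta=v$. It is not empty, by the choice of $\zeta$. Here $l_j=0$, except for a saddle of positive odd order, for which $l_j=1$ and $m_j<0$. The condition $\Gamma=0$ implies $q_j^2\le(v-\kappa_j)^2$, so that $|q_j|<v$ in every term.

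Each $|T_j|$ is small at $s=\ln^2\tau$ and large at $s=-\ln^2\tau$. Hence there is a value $s_0(\tau)=O(\ln\tau)$ at which $\max_j|T_j|=1$. Given any sequence $\tau_\nu\to\infty$, introduce local coordinates $(s,\sigma)$ by
\[
\tau=\tau_\nu+\sigma,\qquad\xi=\zeta\tau+s_0(\tau_\nu)+s .
\]
Along a subsequence, Eq.~(\ref{front}) gives
\begin{equation}\label{limit}
u\to u_\infty=1+\sum_jc_je^{ik_js+i\Omega_j\sigma},\quad\max_j|c_j|=1,
\end{equation}
locally uniformly and with all $s$ derivatives.

The first $\sigma$ derivative converges too. Indeed, Eq.~(\ref{gp}) integrates to
\[
\partial_\tau u=\frac{2}{\Psi_0^2}\int_\rho^\infty\!\rho'\Psi_0^2
\big[\half\partial^2-iv\partial-g(|\Psi|^2-\Psi_0^2)\big]u\,d\rho' .
\]
The weight has total mass tending to one and is concentrated at $\rho'-\rho=O(1/\rho)$. Its Gaussian tail suppresses the polynomial growth of $\partial^du$, and the nonlinear term is negligible.

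We can now prove (B). For $v<v_*$, Eq.~(\ref{cone}) shows that a pole with $\kappa<v$ has $|q|>v-\kappa$. Then $\Gamma=\half[(v-\kappa)^2-q^2]<0$ at $\zeta=v$. Therefore $\zeta=v$, and Eq.~(\ref{front}) contains only the saddle term
\[
T=C\tau^ms^l\,e^{-vs+iv\xi}.
\]
The condition $|T|=1$ defines a curve $\xi=v\tau+s_0(\tau)$ with $ds_0/d\tau\to0$. On this curve $T=-1$ at points whose $\xi$ coordinates differ by exactly $2\pi/v$, and whose $\tau$ coordinates therefore differ by $2\pi/v^2+o(1)$.

Centered at these points, the limit (\ref{limit}) is $1-\exp[(i-1)vs+iv^2\sigma]$, which has a nondegenerate zero at the origin. Since the convergence is in $C^1$, the function $\Psi$ has a zero of unit circulation at a distance $o(1)$ from each point in the $(\xi,\tau)$ plane. This proves Eq.~(\ref{law}).

To prove (A) we must allow several terms in Eq.~(\ref{limit}). If (A) were false, we could choose $\tau_\nu\to\infty$ such that the boxes $|s|\le\nu$, $0\le\sigma\le\nu$ contain no vortex ring. We obtain a contradiction by estimating the circulation around a fixed rectangle $|s|\le D$, $0\le\sigma\le\ell$. Its sides may be displaced slightly to avoid the discrete singular set of the phase gradient. We use the elementary fact that the phase of a function changes by at most $(N+1)\pi$ along a segment on which its real part has $N$ zeros.

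Let $\kappa$ be the largest $\kappa_j$ among the terms with $c_j\ne0$. Since $\Gamma=0$ fixes $q_j^2$, at most two terms have this value of $\kappa$, with $q_j=\pm q$. On the side $s=-D$,
\[
e^{-\kappa D-iv\zeta\sigma}u_\infty=c_+e^{i\varpi\sigma}+c_-e^{-i\varpi\sigma}+o(1)
\]
as $D\to\infty$, in $C^1$ and uniformly in $\sigma$. Here $\varpi=|q|(\zeta-\kappa)<v\zeta$, and we set $c_-=0$ if $q=0$. The moduli $|c_\pm|$ are independent of $D$ and are not both zero. After multiplication by a suitable constant phase, the real part of the leading term is a sinusoid of amplitude $|c_+|+|c_-|$, or a nonzero constant if $\varpi=0$.

Fix $D$ large. For any given $\ell$ and all large $\nu$, the corresponding real part of $e^{-iv\zeta\sigma}u$ then has at most $\varpi\ell/\pi+2$ zeros on this side. The phase of $u$ thus increases along it by at least $(v\zeta-\varpi)\ell-3\pi$. On the opposite side $s=D$ we have $|u-1|<1/2$, so the phase changes by less than $\pi$.

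On the two remaining sides, $\re u_\infty$ belongs to a compact family of analytic functions of $s\in[-D,D]$. The family is independent of $\ell$, and none of its members vanishes identically, since each exceeds $1/2$ at $s=D$. There is consequently an integer $N_0$ such that any function close enough to a member in $C^{N_0}$ has at most $N_0$ zeros. Otherwise Rolle's theorem and compactness would produce a member with a zero of infinite order.

For large $\nu$ the circulation around the rectangle is therefore at least
\begin{equation}
(v\zeta-\varpi)\ell-(2N_0+6)\pi ,
\end{equation}
which is positive when $\ell$ is large. The rectangle must contain a vortex ring. This contradiction completes the proof of (A).

The outer rings are not in conflict with the calculations of Refs.~\cite{kp1,kp2,kb}, which were performed on finite grids. At $v=1$, for instance, the ratio in Eq.~(\ref{law}) is about $535$, while the density falls roughly as $e^{-\rho^2}$. Such rings contribute negligibly to the energy and impulse, and we do not suggest that they could be imaged in a harmonic trap. Nor does our argument locate the innermost ring. The critical couplings of Ref.~\cite{kp2} retain their meaning as changes in the core of the wave and in its dispersion, but they do not mark the first appearance of vorticity.

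In summary, a gray soliton or rarefaction pulse that is free of vortices cannot travel below the Landau velocity in a cylindrical harmonic trap. Every axisymmetric wave that moves at such a speed is a hybrid of a soliton and infinitely many 3D vortex rings, and the number of rings within radius $R$ grows at least in proportion to $\ln R$. For $|v|<v_*$ the asymptotic spacing of the rings is the de Broglie wavelength of an atom moving with the wave, whatever the strength of the interaction.

\begin{thebibliography}{99}
\bibitem{tsuzuki} T. Tsuzuki, J. Low Temp. Phys. {\bf 4}, 441 (1971).
\bibitem{kulish} P.P. Kulish, S.V. Manakov, and L.D. Faddeev, Theor. Math. Phys. {\bf 28}, 615 (1976).
\bibitem{ishikawa} M. Ishikawa and H. Takayama, J. Phys. Soc. Jpn. {\bf 49}, 1242 (1980).
\bibitem{lieb} E.H. Lieb, Phys. Rev. {\bf 130}, 1616 (1963).
\bibitem{burger} S. Burger {\it et al.}, Phys. Rev. Lett. {\bf 83}, 5198 (1999).
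\bibitem{denschlag} J. Denschlag {\it et al.}, Science {\bf 287}, 97 (2000).
\bibitem{anderson} B.P. Anderson {\it et al.}, Phys. Rev. Lett. {\bf 86}, 2926 (2001).
\bibitem{kp1} S. Komineas and N. Papanicolaou, Phys. Rev. Lett. {\bf 89}, 070402 (2002).
\bibitem{kp2} S. Komineas and N. Papanicolaou, Phys. Rev. A {\bf 67}, 023615 (2003).
\bibitem{kb} S. Komineas and J. Brand, Phys. Rev. Lett. {\bf 95}, 110401 (2005).
\bibitem{kp3} S. Komineas and N. Papanicolaou, Phys. Rev. A {\bf 68}, 043617 (2003).
\bibitem{mb} A. Mu\~noz Mateo and J. Brand, New J. Phys. {\bf 17}, 125013 (2015).
\bibitem{lgs} A. de Laire, P. Gravejat, and D. Smets, arXiv:2202.09411 and arXiv:2307.06015.
\bibitem{gp} P. Gravejat and S. Parmeshwar, arXiv:2612.07776.
\bibitem{tsubota} M. Tsubota, K. Kasamatsu, and M. Ueda, Phys. Rev. A {\bf 65}, 023603 (2002).
\bibitem{abn} A. Aftalion, X. Blanc, and F. Nier, J. Funct. Anal. {\bf 241}, 661 (2006).
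\bibitem{fs} P.O. Fedichev and G.V. Shlyapnikov, Phys. Rev. A {\bf 63}, 045601 (2001).
\bibitem{morrey} C.B. Morrey, Amer. J. Math. {\bf 80}, 198 (1958). Smooth solutions of analytic elliptic systems are analytic.
\bibitem{kato} T. Kato, Israel J. Math. {\bf 13}, 135 (1972). The inequality is $\Delta|f|\ge\re(f^*\Delta f)/|f|$ in the sense of distributions.
\bibitem{an} S. Agmon and L. Nirenberg, Comm. Pure Appl. Math. {\bf 16}, 121 (1963).
\bibitem{steinberg} S. Steinberg, Arch. Rational Mech. Anal. {\bf 31}, 372 (1968). If $F(k)$ is compact and analytic on a connected domain, and $1+F$ is invertible at one point, then $(1+F)^{-1}$ is meromorphic.
\bibitem{dlmf} {\it NIST Handbook of Mathematical Functions}, edited by F.W.J. Olver {\it et al.} (Cambridge University Press, 2010), Secs.~13.2 and 13.7.
\end{thebibliography}

\end{document}
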